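\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ga}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clip}[1]{\left[#1\right]_0^1}

\title[Reinforced random walks on random planar maps]{Localization of linearly edge-reinforced random walks on random cubic planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the linearly edge-reinforced random walk on the dual of the uniform infinite planar triangulation, and on the duals of other random triangulations related to Liouville quantum gravity. Positive recurrence was known when the reinforcement is strong. We prove it for every strength of reinforcement. We also show that, almost surely, the largest distance reached in $n$ steps eventually lies between $c\log n$ and $(\log n)^C$. Both statements follow from a criterion for planar graphs of bounded degree which requires neither periodicity nor volume doubling. The main tool is a Dirichlet principle for the reinforced walk, in which each edge is discounted exponentially in its resistance to the boundary.
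\end{abstract}

\maketitle

\section{Introduction}

The linearly edge-reinforced random walk (LERRW) goes back to Coppersmith and Diaconis \cite{Diaconis88}. Every edge of a graph starts with weight $a>0$. The walker picks an incident edge with probability proportional to its weight, crosses it, and adds one to that weight. Small $a$ thus means strong reinforcement. On every graph of bounded degree, strong reinforcement makes the walk positive recurrent \cite{ACK14,ST15}. What happens for large $a$ depends on the graph. On regular trees and on $\mathbb{Z}^d$, $d\ge3$, the walk becomes transient \cite{Pemantle88,DST15}. In two dimensions, the analogy with Anderson localization suggests that arbitrarily weak reinforcement confines the walker.

We ask whether this remains true when the two-dimensional geometry is itself random. The standard example is the uniform infinite planar triangulation (UIPT) \cite{AS03}. Its balls of radius $r$ have volume $r^{4+o(1)}$ \cite{Angel03}, and simple random walk on it travels a distance $n^{1/4+o(1)}$ in $n$ steps \cite{GM21,GH20}. Now let $\{X_n\}$ be the LERRW on the faces of the UIPT, that is, on the uniform infinite cubic map. Theorem \ref{thm:maps} below shows that, however large $a$ is,
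\[
c\log n\le \max_{j\le n}\operatorname{dist}(X_0,X_j)\le(\log n)^C\quad\text{for all large $n$, a.s.}
\]

Two features separate these maps from a lattice. They are locally very inhomogeneous, so that resistances admit no useful lower bound uniform in the location. Moreover, the estimates for Dirichlet energies that we have at our disposal lose powers of a logarithm, and this is more than the whole resistance of a two-dimensional ball. We show that reinforcement gains a polynomial factor on all but a few edges, and this gain absorbs both difficulties.

\section{Definitions and Results}

\subsection{Model}
All graphs $G=(V,E)$ are connected, locally finite and loopless. Parallel edges are allowed. We fix a root $o$ and write $|x|$ for the graph distance from $o$ to $x$. The LERRW $\boldsymbol{X}=\{X_n\}$ with initial weight $a>0$ starts at $o$. If $\phi_n(e)$ is the number of crossings of $e$, in either direction, during the first $n$ steps, then the next step uses the edge $e\ni X_n$ with conditional probability
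\[
\frac{a+\phi_n(e)}{\sum_{e'\ni X_n}(a+\phi_n(e'))}.
\]

For $f\colon V\to\mathbb{R}$ and an edge $e$ with ends $x,y$, put $|\nabla f(e)|=|f(x)-f(y)|$, and let
\[
\|\nabla f\|_\infty=\sup_{e}|\nabla f(e)|,\qquad \En(f)=\sum_e|\nabla f(e)|^2 .
\]
We write $R(A,B)$ for the effective resistance between disjoint vertex sets when all edges have unit conductance. In such expressions an edge stands for the set of its two ends. Finally, $\clip{t}=(t\vee0)\wedge1$.

\subsection{Recurrence classification}
We call $\boldsymbol{X}$ \emph{positive recurrent} if it is a mixture of random walks with conductances $c_e>0$ satisfying $\sum_ec_e<\infty$ a.s. In that case every vertex is visited with a positive limiting frequency.

Poudevigne \cite{Poudevigne24} proved that the LERRW is recurrent for all $a$ whenever simple random walk is recurrent. By \cite{BS01}, this covers the dual of the UIPT. It leaves open whether there is a transition from positive to null recurrence as $a$ increases.

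\subsection{Main results}
Let $M$ be one of the following rooted infinite triangulations (see \cite{GHS20} for the definitions):
\begin{itemize}
\item[(a)] the UIPT of type II, which has multiple edges but no loops;
\item[(b)] the uniform infinite bipolar-oriented triangulation;
\item[(c)] the uniform infinite Schnyder-wood-decorated triangulation;
\item[(d)] the mated-CRT map with parameter $\gamma\in(0,2)$.
\end{itemize}
Its dual is an infinite planar graph with all degrees equal to three. We root the dual at a face incident to the root vertex of $M$.

\begin{theorem}\label{thm:maps}
Almost surely, the dual of $M$ has the following property. For every $a>0$, the LERRW on it is positive recurrent, and
\begin{equation}\label{eq:main}
c\log n\le\max_{j\le n}|X_j|\le(\log n)^{C}\quad\text{for all large $n$, a.s.}
\end{equation}
The constants $c,C\in(0,\infty)$ depend only on $a$ and the law of $M$.
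\end{theorem}

We deduce this from a deterministic criterion.

\begin{theorem}\label{thm:criterion}
Let $G$ be an infinite planar graph with degrees at most $d$, and let $q>0$. Suppose that for all large $n$ there is $\chi_n\colon V\to[0,1]$ with
\begin{equation}\label{eq:cutoff}
\chi_n(o)=0,\quad \#\{\chi_n<1\}\le n,\quad \|\nabla\chi_n\|_\infty\le n^{-q},\quad \En(\chi_n)\le n^{o(1)}.
\end{equation}
Then for every $a>0$ the LERRW on $G$ is positive recurrent and satisfies \eqref{eq:main}, with $c,C$ depending only on $a,d,q$.
\end{theorem}

\begin{remark}
The bound on $\|\nabla\chi_n\|_\infty$ cannot be dropped. On the $3$-regular tree, $\chi_n=1-\one_{\{o\}}$ meets the other requirements, while the LERRW is transient for large $a$ \cite{Pemantle88}.
\end{remark}

\begin{remark}
We do not determine the correct power of $\log n$ in \eqref{eq:main}. Nor do we treat the walk on the vertices of $M$, since Lemma \ref{lem:count} needs bounded degrees.
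\end{remark}

\subsection{Effect of linear reinforcement}
Without reinforcement, the conductance between $A$ and $B$ is at most $\En(\chi)$ whenever $\chi$ equals $0$ on $A$ and $1$ on $B$. Applied to \eqref{eq:cutoff}, this bound need not even tend to zero. With reinforcement, the conductance becomes a random variable $K(A,B)$, and Lemma \ref{lem:dirichlet} gives, on any finite graph,
\begin{equation}\label{eq:preview}
\E K(A,B)\le C\sum_e e^{-cR(e,A\cup B)}|\nabla\chi(e)|^2 .
\end{equation}
In a planar graph, few edges fail to have logarithmically large resistance to $A\cup B$. If $\|\nabla\chi\|_\infty$ is small, those edges carry little energy, and the right-hand side of \eqref{eq:preview} is polynomially small.

\subsection{Related works}
On $\mathbb{Z}^2$, recurrence for all $a$ is due to Sabot and Zeng \cite{SZ19}. Polynomial decay of the environment of the closely related vertex-reinforced jump process (VRJP) was proved by Sabot \cite{Sabot21} and by Kozma and Peled \cite{KP21}. Lemma \ref{lem:resistance} is an estimate of that type. The closest work is the recent preprint of Wang and Zeng \cite{WZ} on exponential decay on $\mathbb{Z}^2$. We have not compared our argument with theirs, and although $\mathbb{Z}^2$ satisfies \eqref{eq:cutoff}, we claim nothing new for the lattice.

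Sharper results are available on trees. Takei \cite{Takei21} found the exact almost sure envelope on the half-line, and Andriopoulos and Archer \cite{AA23} obtained scaling limits on critical Galton--Watson trees. We know of no earlier localization result for weak reinforcement on the maps of Theorem \ref{thm:maps}.

Effective weights, Lemma \ref{lem:ohm}, and the idea of varying one weight after reducing the graph to the ends of that edge are taken from Poudevigne \cite{Poudevigne24}. Lemma \ref{lem:series} is a form of the fractional moment method of Aizenman and Molchanov \cite{AM93}. The transfer of Dirichlet energies from mated-CRT maps to other maps is the method of Gwynne and Miller \cite{GM21}.

\section{Preliminaries}

In this section $G$ is finite.

\subsection{Reduction to a random walk in random environment}
Given positive weights $W=(W_e)$, let $W_{xy}$ be the total weight of the edges joining $x$ and $y$, and put $W_x=\sum_yW_{xy}$. For $\beta\in\mathbb{R}^V$ let $H=2\operatorname{diag}(\beta)-(W_{xy})$. For every $\eta\in[0,\infty)^V$,
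\begin{equation}\label{eq:nu}
\nu^{W,\eta}(d\beta)=\Bigl(\frac2\pi\Bigr)^{|V|/2}\one_{\{H>0\}}\,
e^{-\frac12\langle\one,H\one\rangle-\frac12\langle\eta,H^{-1}\eta\rangle+\langle\eta,\one\rangle}\frac{d\beta}{\sqrt{\det H}}
\end{equation}
is a probability measure, whether or not the graph is connected \cite{STZ17,SZ19,LW20}. Here $H>0$ means that $H$ is positive definite. On this event the inverses of the principal submatrices of $H$ have nonnegative entries.

Given $W$, we always let $\beta$ have law $\nu^{W,0}$. We write $\E_W$ for the expectation with $W$ fixed, and $\E$ when random weights are averaged as well. Put
\[
\varphi(x)=H^{-1}(o,x)/H^{-1}(o,o).
\]
Then $\varphi>0$, $\varphi(o)=1$, and $H\varphi=0$ off $o$.

\begin{lemma}[\cite{ST15,STZ17}]\label{lem:rwre}
Let the $W_e$ be independent $\mathrm{Gamma}(a,1)$ variables. Give each edge $e$, with ends $x,y$, the conductance $c_e=W_e\varphi(x)\varphi(y)$. The averaged law of the random walk from $o$ with these conductances is the law of the LERRW.
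\end{lemma}

For a partition $V=U\sqcup T$, write the Schur complement of $H_{UU}$ in $H$ as $H^T=2\operatorname{diag}(\beta^T)-(W^T_{xy})$, where $W^T$ has zero diagonal. Thus
\[
W^T_{xy}=W_{xy}+(W_{TU}H_{UU}^{-1}W_{UT})_{xy}\qquad(x\ne y\in T).
\]

\begin{lemma}[\cite{SZ19,LW20}]\label{lem:restrict}
For fixed $W$, the vector $\beta_U$ has law $\nu^{W_{UU},W_{UT}\one}$. Given $\beta_U$, the vector $\beta^T$ has law $\nu^{W^T,0}$.
\end{lemma}

We record three consequences. First, the law of $\beta_U$ involves only the weights of edges meeting $U$, and the restrictions of $\beta$ to disjoint, mutually non-adjacent sets are independent given $W$. Second, $1/(2\beta_x)$ is inverse Gaussian, with
\begin{equation}\label{eq:onevertex}
\E_W[1/(2\beta_x)]=1/W_x,\qquad \E_W[2\beta_x]=1+W_x .
\end{equation}
Third, for $D\subset V$ and nonnegative vectors $\xi,\xi'$ on $D$,
\begin{equation}\label{eq:frac}
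\E_W\langle\xi,H_{DD}^{-1}\xi'\rangle^{1/4}\le2\,(\|\xi\|_1\|\xi'\|_1)^{1/4}.
\end{equation}
Indeed, \eqref{eq:nu} with $\eta=t\xi$ gives $\E_We^{-t^2\langle\xi,H^{-1}\xi\rangle/2}=e^{-t\|\xi\|_1}$ for $t\ge0$. Hence $\langle\xi,H^{-1}\xi\rangle$ has the law of $\|\xi\|_1^2/\Ga^2$, where $\Ga$ is a standard Gaussian variable. Now \eqref{eq:frac} follows from the Cauchy--Schwarz inequality, the bound $H_{DD}^{-1}\le(H^{-1})_{DD}$ between quadratic forms, and $\E|\Ga|^{-1/2}<2$.

\subsection{Effective weights}
For disjoint nonempty $A,B\subset V$, define
\[
K(A,B)=\sum_{x\in A,\,y\in B}W^{A\cup B}_{xy}.
\]
Equivalently, $K(A,B)$ is a sum over the paths from $A$ to $B$ whose interior avoids $A\cup B$. Each path contributes the product of its edge weights, divided by the product of $2\beta$ along its interior. For $T=\{o,x\}$ we have $\varphi(x)=K(o,x)/(2\beta^T_x)$. So Lemma \ref{lem:restrict} and \eqref{eq:frac} yield
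\begin{equation}\label{eq:phiK}
\E_W\varphi(x)^{1/4}\le2\,\E_WK(o,x)^{1/4}\qquad(x\ne o).
\end{equation}

\begin{lemma}[cf.\ \cite{Poudevigne24}]\label{lem:ohm}
If $\chi=0$ on $A$ and $\chi=1$ on $B$, then
\[
\E_WK(A,B)\le\sum_eW_e|\nabla\chi(e)|^2 .
\]
\end{lemma}

\begin{proof}
Removing one vertex $z$ adds $W_{xz}W_{yz}/(2\beta_z)$ to $W_{xy}$. By \eqref{eq:onevertex}, this term has mean $W_{xz}W_{yz}/W_z$. Moreover,
\[
\sum_{\{x,y\}}\frac{W_{xz}W_{yz}}{W_z}(\chi(x)-\chi(y))^2\le\sum_xW_{xz}(\chi(x)-\chi(z))^2 .
\]
Remove the vertices outside $A\cup B$ one at a time. By Lemma \ref{lem:restrict}, the weighted energy of $\chi$ is a supermartingale, and its final value is $K(A,B)$.
\end{proof}

The next lemma says that weak links placed in series multiply.

\begin{lemma}\label{lem:series}
Let the weights be independent. Let $L>0$, let $m\ge1$ be an integer, and let $\|\nabla f\|_\infty\le1$. Assume that for $j=0,\dots,m-1$,
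\[
\E K(A',B')\le2^{-8}
\]
for all nonempty $A'\subset\{f\le j(L+1)\}$ and $B'\subset\{f\ge j(L+1)+L\}$. Then $\E K(A,B)^{1/4}\le2^{-m}$ for all nonempty $A\subset\{f\le0\}$ and $B\subset\{f\ge m(L+1)\}$.
\end{lemma}

\begin{proof}
For $m=1$ this is Jensen's inequality. For $m\ge2$, put $D=\{L\le f\le L+1\}$ and $T=A\cup D\cup B$. Every path from $A$ to $B$ meets $D$, so
\[
K(A,B)=\langle\xi,(H^T_{DD})^{-1}\xi'\rangle,\qquad \xi(z)=\sum_{x\in A}W^T_{xz},\quad\xi'(z)=\sum_{y\in B}W^T_{zy}.
\]
The path expansion shows that
\[
\|\xi\|_1=K(A,\{f\ge L\}),\qquad \|\xi'\|_1=K(\{f\le L+1\},B).
\]
These two variables are independent, because no edge meets both $\{f<L\}$ and $\{f>L+1\}$. Apply \eqref{eq:frac} to $H^T$, conditionally on $W$ and $\beta_{V\setminus T}$. This gives
\[
\E K(A,B)^{1/4}\le2\,\E\|\xi\|_1^{1/4}\,\E\|\xi'\|_1^{1/4}\le\tfrac12\,\E K(\{f\le L+1\},B)^{1/4}.
\]
We conclude by induction, with $f-(L+1)$ in place of $f$.
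\end{proof}

\begin{lemma}\label{lem:resistance}
If the weights are independent and $\E W_e\le b$ for all $e$, then
\[
\E[K(A,B)\wedge1]\le2\cdot2^{-R(A,B)/(256b+1)}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the voltage of the unit current between $A$ and $B$ for unit conductances, with $f=0$ on $A$ and $f=R:=R(A,B)$ on $B$. Then $\|\nabla f\|_\infty\le1$. Put $L=256b$. For $0\le t\le R-L$, the function $\chi=\clip{(f-t)/L}$ satisfies
\[
\En(\chi)\le\frac1L\sum_e|\nabla f(e)||\nabla\chi(e)|=\frac1L ,
\]
since the last sum is the pairing of $\nabla\chi$ with a unit flow from $A$ to $B$. By Lemma \ref{lem:ohm}, we may apply Lemma \ref{lem:series} with $m=\lfloor R/(L+1)\rfloor$; the case $m=0$ is trivial. Finally, $K\wedge1\le K^{1/4}$.
\end{proof}

\section{Almost sure bound}

Here $G$ is infinite with degrees at most $d$. From now on the weights are independent $\mathrm{Gamma}(a,1)$ variables, unless they are explicitly fixed.

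\subsection{The environment on an infinite graph}
Let $G_r$ be the subgraph induced by $\{|x|\le r\}$, and let $\varphi_r$ be the function $\varphi$ of $G_r$. As in \cite{MR07,ACK14}, we pass to a weak limit.

\begin{lemma}\label{lem:limit}
There is a positive random function $\varphi$ on $V$, defined jointly with $W$, such that the LERRW on $G$ is the mixture of the walks with conductances $c_e=W_e\varphi(x)\varphi(y)$. With $s=(a\wedge1)/4$ and $C=C(a,d)$, it satisfies
\[
\E\varphi(x)^{1/4}\le\limsup_{r\to\infty}\E\varphi_r(x)^{1/4}\le C,\qquad \E\varphi(x)^{-s}\le C^{|x|}.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:phiK}, and Lemma \ref{lem:ohm} with $\chi=1-\one_{\{o\}}$. This gives $\E\varphi_r(x)^{1/4}\le2(ad)^{1/4}$ for $x\ne o$.

Next, let $o=x_0,\dots,x_k=x$ be a geodesic with edges $e_1,\dots,e_k$. Since $H\varphi_r(x_i)=0$ for $i\ge1$,
\[
\varphi_r(x)^{-1}\le\prod_{i=1}^k\frac{2\beta_{x_i}}{W_{e_i}} .
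\]
The factors with even index are independent, and so are those with odd index. By \eqref{eq:onevertex}, each factor has a bounded moment of order $2s$. The Cauchy--Schwarz inequality gives $\E\varphi_r(x)^{-s}\le C^k$.

Hence the family $(W,\log\varphi_r)$ is tight in the product topology. Take a subsequential limit. The probability of a given finite path is a bounded continuous function of finitely many coordinates. Under the LERRW on $G_r$, that probability does not depend on $r$ once $r$ is large. So Lemma \ref{lem:rwre} passes to the limit, and the moment bounds follow from Fatou's lemma.
\end{proof}

\subsection{The walk in a fixed environment}
Fix an infinite geodesic $o=x_0,x_1,\dots$ with edges $e_1,e_2,\dots$. For conductances $c_e>0$, put $\pi(x)=\sum_{e\ni x}c_e$, and let $\{Y_n\}$ be the corresponding walk from $o$. The lower bound below is the hitting time argument used on the half-line in \cite{HMW13,Takei21}.

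\begin{lemma}\label{lem:fixed}
Let $\theta,C_0>0$. Suppose that $\sum_{|x|\ge r}\pi(x)\le e^{-r^\theta}$ for all large $r$, and that $c_{e_k}\ge e^{-C_0k}$ for all large $k$. Then a.s., for all large $n$,
\[
\Bigl\lfloor\frac{\log n}{C_0+1}\Bigr\rfloor\le\max_{j\le n}|Y_j|\le(2\log n)^{1/\theta}.
\]
\end{lemma}

\begin{proof}
By reversibility, $P(Y_n=x)\le\pi(x)/\pi(o)$. Therefore
\[
P\bigl(|Y_n|\ge(2\log n)^{1/\theta}\bigr)\le n^{-2}/\pi(o)
\]
for large $n$, and the Borel--Cantelli lemma gives the upper bound.

Let $\tau_k$ be the hitting time of $x_k$. The commute time identity gives
\[
E\tau_k\le\sum_x\pi(x)\sum_{i\le k}c_{e_i}^{-1}=O(e^{C_0k}).
\]
Hence a.s.\ $\tau_k\le e^{(C_0+1)k}$ for all large $k$, which is the lower bound.
\end{proof}

\section{Proof of main theorems}

Both theorems rest on the following two-point estimate, which is proved in Section \ref{sec:prop}.

\begin{proposition}\label{prop:twopoint}
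There are $\kappa,\delta_0>0$, depending only on $a$ and $d$, with the following property. Let $G$ be a finite planar graph with degrees at most $d$, and let $0<\delta\le\delta_0$. Suppose that $\chi\colon V\to[0,1]$ satisfies
\[
\chi(o)=0,\qquad\chi(x)=1,\qquad\|\nabla\chi\|_\infty\le\delta,\qquad\En(\chi)\le\delta^{-\kappa}.
\]
Then $\E K(o,x)^{1/4}\le2^{-\delta^{-\kappa}}$.
\end{proposition}

We shall twice use the following operation on a function $\chi$ with values in $[0,1]$ which vanishes at the root. To \emph{trim} $\chi$ is to reset it to $1$ outside the component of the root in $\{\chi<1\}$. This does not increase $|\nabla\chi(e)|$ for any edge $e$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $n=|x|$ be large, and trim $\chi_n$. The component of $o$ has at most $n$ vertices, so now $\chi_n(x)=1$. Apply Proposition \ref{prop:twopoint} in $G_r$, $r\ge n$, with $\delta=n^{-q}$. Together with \eqref{eq:phiK} and Lemma \ref{lem:limit}, it gives
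\[
\E\varphi(x)^{1/4}\le2\cdot2^{-|x|^{q\kappa}}.
\]
By H\"older's inequality, $\E\pi(x)^{1/12}\le C2^{-|x|^{q\kappa}/3}$.

Every vertex with $|x|<n^q$ belongs to $\{\chi_n<1\}$, so balls grow at most polynomially. By Markov's inequality and the Borel--Cantelli lemma, a.s.\ $\pi(x)\le2^{-|x|^{q\kappa}}$ for all but finitely many $x$. This proves positive recurrence, and also the first hypothesis of Lemma \ref{lem:fixed} with $\theta=q\kappa/2$.

Similarly, Lemma \ref{lem:limit} and H\"older's inequality give $\E c_{e_k}^{-s/3}\le C^k$. So the second hypothesis of Lemma \ref{lem:fixed} holds a.s.\ for some $C_0=C_0(a,d)$, and \eqref{eq:main} follows.
\end{proof}

For Theorem \ref{thm:maps} we quote two groups of results on random maps.

Let $h$ be the circle-average embedding of a $\gamma$-quantum cone, with area measure $\mu_h$. Let $\eta'$ be an independent whole-plane space-filling $\mathrm{SLE}_{16/\gamma^2}$, parametrized by $\mu_h$-mass, with $\eta'(0)=0$. For each $\varepsilon>0$, the adjacency graph $\mathcal{G}^\varepsilon$ of the cells $\eta'([x-\varepsilon,x])$, $x\in\varepsilon\mathbb{Z}$, has the law of the mated-CRT map rooted at $0$ \cite{DMS21}. Fix a smooth function $F\colon\mathbb{C}\to[0,1]$ with $F(0)=0$ and $F(z)=1$ for $|z|\ge1/4$.

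\begin{lemma}[\cite{GMS19}, Lemmas 2.7 and 3.3; \cite{GHS19}, Lemma A.3]\label{lem:lqg}
There are $q_0,\alpha,C>0$ such that the following hold with probability $1-O(\varepsilon^\alpha)$.
\begin{itemize}
\item[(i)] Every cell meeting $\{|z|<3/4\}$ has diameter at most $\varepsilon^{q_0}$.
\item[(ii)] The function $x\mapsto F(\eta'(x))$ on $\mathcal{G}^\varepsilon$ has energy at most $C$.
\item[(iii)] The unit disc has $\mu_h$-mass at most $1/\varepsilon$.
\end{itemize}
\end{lemma}

In \cite{GMS19}, the energy in (ii) is taken over the cells meeting a fixed domain, which we choose to be $\{|z|<1/2\}$. On the event (i), for small $\varepsilon$, our function equals $1$ on the cells meeting the boundary of that domain, and no further edge contributes. Item (iii) follows from the finiteness of a positive moment of the mass.

\begin{lemma}[\cite{GHS20}, Theorem 1.9 and Lemma 1.11; see also \cite{GM21}]\label{lem:coupling}
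Let $M$ be as in \textup{(a)}, \textup{(b)} or \textup{(c)}. There are $\gamma\in(0,2)$ and $p<\infty$ such that, for each large $r$, one can couple $M$ with the mated-CRT map $\mathcal{G}$ of parameter $\gamma$ so that the following objects exist with probability $1-O(1/r)$:
\begin{itemize}
\item[(i)] a finite rooted graph $M'$ whose ball of radius $r$ about the root is isomorphic to that of $M$;
\item[(ii)] a map $\Phi$ from the vertices of $M'$ to those of $\mathcal{G}$ which preserves the root;
\item[(iii)] for each edge of $M'$, with ends $u,v$, a path in $\mathcal{G}$ from $\Phi(u)$ to $\Phi(v)$ of length at most $(\log r)^p$, such that no vertex of $\mathcal{G}$ lies on more than $(\log r)^p$ of these paths.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
We verify \eqref{eq:cutoff}. Let $N$ be a large power of two. Take $\varepsilon=1/N$ and $\chi=F\circ\eta'$, and work on the event of Lemma \ref{lem:lqg}. The cells with $\chi<1$ and their neighbours lie in the unit disc. Each cell has mass $1/N$, so there are at most $N^2$ of them. Adjacent cells intersect, so $\|\nabla\chi\|_\infty\le CN^{-q_0}$. The mated-CRT map is planar with edge multiplicities at most two, so at most $6N^2$ edges meet $\{\chi<1\}$.

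In cases (a)--(c), apply Lemma \ref{lem:coupling} with $r=N^3$, and put $\ell=(\log r)^p$. The existence of a function $\chi$ as above is a property of the rooted graph $\mathcal{G}$, so it has the same probability in this coupling. We may take the paths in (iii) to be simple. Summing along them gives
\[
\|\nabla(\chi\circ\Phi)\|_\infty\le C\ell N^{-q_0},\qquad \En(\chi\circ\Phi)\le\ell^2\En(\chi).
\]
Also, at most $\ell N^2$ edges of $M'$ meet $\{\chi\circ\Phi<1\}$. After trimming, this set and its neighbours lie in the ball of radius $r$. We can therefore regard the trimmed function as a function on $M$, equal to $1$ outside that ball.

In all four cases we now have a function $\chi'$ on the vertices of $M$ which vanishes at the root. For a face $u$, let $\chi^*(u)$ be the minimum of $\chi'$ over the three vertices of $u$, and let $\operatorname{osc}(u)$ be the largest value of $|\nabla\chi'|$ on its edges. Adjacent faces $u,u'$ share a vertex, so
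\[
|\chi^*(u)-\chi^*(u')|\le\operatorname{osc}(u)\vee\operatorname{osc}(u').
\]
Hence $\|\nabla\chi^*\|_\infty\le\|\nabla\chi'\|_\infty$ and $\En(\chi^*)\le6\En(\chi')$. Each face with $\chi^*<1$ has an edge meeting $\{\chi'<1\}$.

Thus, outside an event of probability $O(N^{-(\alpha\wedge1)})$, the dual of $M$ carries a function with
\[
\chi^*(o)=0,\quad\#\{\chi^*<1\}\le N^3,\quad\|\nabla\chi^*\|_\infty\le N^{-q_0/2},\quad\En(\chi^*)\le(\log N)^{C}.
\]
By the Borel--Cantelli lemma, this holds a.s.\ for all large $N=2^k$. Given $n$, use the largest such $N$ with $N^3\le n$. This yields \eqref{eq:cutoff} with $q=q_0/7$. The event on which this holds does not involve $a$, and Theorem \ref{thm:criterion} applies on it.
\end{proof}

\section{Proof of Proposition \ref{prop:twopoint}}\label{sec:prop}

In this section $G$ is finite. We first prove \eqref{eq:preview}, which needs neither planarity nor a bound on the degrees.

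\begin{lemma}\label{lem:dirichlet}
There are $c_1,C_1>0$, depending only on $a$, with the following property. Let $\chi=0$ on $A$ and $\chi=1$ on $B$. Let $E_\chi=\{e:\nabla\chi(e)\ne0\}$, and suppose that no edge of $E_\chi$ meets $A\cup B$. Then
\[
\E K(A,B)\le C_1\sum_{e\in E_\chi}e^{-c_1R(e,A\cup B)}|\nabla\chi(e)|^2 .
\]
\end{lemma}

\begin{proof}
Fix $W$. Put $U=V\setminus(A\cup B)$ and $k(W)=\E_WK(A,B)$.

\emph{Step 1: a random current.}
Let $\psi^A$ equal $1$ on $A$ and $0$ on $B$, and satisfy $H\psi^A=0$ on $U$. Define $\psi^B$ symmetrically, and put $\psi=\psi^A+\psi^B>0$. For an edge $e$ oriented from $x$ to $y$, let
\[
I(e)=W_e\bigl(\psi^A(x)\psi^B(y)-\psi^A(y)\psi^B(x)\bigr).
\]
This flow has no divergence on $U$, and its flux out of $A$ is $K(A,B)$. It is the current produced by the voltage $\psi^B/\psi$ in the network with conductances $W_e\psi(x)\psi(y)$. Thus $K(A,B)$ is the effective conductance of that network, $|I(e)|\le K(A,B)$, and
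\begin{equation}\label{eq:flux}
k(W)=\sum_{e=(x,y)}\E_W[I(e)]\,(\chi(y)-\chi(x)),
\end{equation}
where each edge is taken with one orientation.

The function $k$ is continuously differentiable on $(0,\infty)^E$. To see this, change variables from $\beta_U$ to $u=\log\psi$, as in \cite{STZ17}. The density of $u|_U$ is
\[
(2\pi)^{-|U|/2}\exp\Bigl(-\sum_eW_e(\cosh|\nabla u(e)|-1)-\sum_{x\in U}u(x)\Bigr)\sqrt{\det\mathcal{L}},
\]
where $\mathcal{L}$ is the Laplacian of the above network, restricted to $U$. This density and its derivatives in $W$ decay doubly exponentially in $u$, locally uniformly in $W$. The effective conductance and its derivatives in $W$ grow at most exponentially in $u$. So we may differentiate under the integral.

\emph{Step 2: one edge.}
We claim that for $e\in E_\chi$,
\begin{equation}\label{eq:oneedge}
(\E_WI(e))^2\le2\bigl(W_e+\tfrac34\bigr)^2\,\theta_e(W)\,\frac{\partial k}{\partial W_e},
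\end{equation}
where $\theta_e(W)=\E_W[K(e,A\cup B)\wedge1]$.

Call the ends of $e$ simply $1$ and $2$. Put $T=A\cup B\cup\{1,2\}$, and condition on $\beta_{V\setminus T}$. For $i=1,2$ let
\[
\xi_i=\sum_{x\in A}W^T_{xi},\qquad\xi'_i=\sum_{y\in B}W^T_{yi},\qquad\eta_i=\xi_i+\xi'_i .
\]
Let also
\[
w=W^T_{12}\ge W_e,\qquad\sigma=\eta_1+\eta_2=K(e,A\cup B)>0,\qquad J=\xi_1\xi'_2-\xi_2\xi'_1,
\]
and let $K_0$ be the total $W^T$-weight between $A$ and $B$. The joint law of $(\xi,\xi',K_0,w-W_e)$ does not depend on $W_e$. In particular, $\theta_e(W)$ does not depend on $W_e$.

By Lemma \ref{lem:restrict}, the conditional law of $(\beta^T_1,\beta^T_2)$ is $\nu^{w,\eta}$. Let $\Gamma$ be the inverse of the corresponding $2\times2$ block of $H^T$. On $\{1,2\}$ we have $\psi^A=\Gamma\xi$ and $\psi^B=\Gamma\xi'$. Therefore
\[
K(A,B)=K_0+\langle\xi,\Gamma\xi'\rangle,\qquad I(e)=\pm W_eJ\det\Gamma .
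\]
We now use Lemma \ref{lem:two} of the appendix. For $v=(\eta_2,-\eta_1)$ we have $\langle\xi,v\rangle=J=-\langle\xi',v\rangle$. So \eqref{eq:meanGamma} gives
\[
k(W)=\E_W\Bigl[K_0+\frac{\|\xi\|_1\|\xi'\|_1}{\sigma}-J^2\lambda_\eta(w)\Bigr].
\]
Since $\lambda_\eta$ is convex, its difference quotients converge monotonically, and
\[
\partial k/\partial W_e=\E_W[-J^2\lambda_\eta'(w)].
\]
On the other hand, \eqref{eq:detbound} and $w\ge W_e$ give
\[
\bigl(\E_W[I(e)\mid\beta_{V\setminus T}]\bigr)^2\le2\bigl(W_e+\tfrac34\bigr)^2(\sigma\wedge1)\bigl(-J^2\lambda_\eta'(w)\bigr).
\]
Take square roots and expectations, and apply the Cauchy--Schwarz inequality. This proves \eqref{eq:oneedge}.

\emph{Step 3: a differential inequality.}
For $t\in[0,1]$, obtain $W^t$ from $W$ by adding $t$ to the weight of each edge of $E_\chi$. Put $g(t)=k(W^t)>0$ and
\[
Q(t)=2\sum_{e\in E_\chi}(W_e+2)^2\,\theta_e(W^t)\,|\nabla\chi(e)|^2 .
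\]
By \eqref{eq:flux}, \eqref{eq:oneedge} and the Cauchy--Schwarz inequality, $g^2\le Qg'$. Hence
\[
\frac1{g(0)}\ge\int_0^1\frac{g'(t)}{g(t)^2}\,dt\ge\int_0^1\frac{dt}{Q(t)}\ge\Bigl(\int_0^1Q(t)\,dt\Bigr)^{-1},
\]
that is, $k(W)\le\int_0^1Q(t)\,dt$.

Finally, average over $W$. The variables $W_e$ and $\theta_e(W^t)$ are independent. The weights $W^t$ are independent with means at most $a+1$, so Lemma \ref{lem:resistance} gives
\[
\E\theta_e(W^t)\le2\cdot2^{-R(e,A\cup B)/(256a+257)}.
\]
As $\E(W_e+2)^2<\infty$, the lemma follows.
\end{proof}

Planarity enters only through the following result of Jonasson and Schramm.

\begin{lemma}[\cite{JS00}, Section 3]\label{lem:JS}
There is $c_*=c_*(d)\in(0,1]$ with the following property. In a finite planar graph with degrees at most $d$, every vertex set $S$ has a subset $S'$ such that $|S'|\ge|S|^{c_*}$ and $R(x,y)\ge c_*\log|S|$ for all distinct $x,y\in S'$.
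\end{lemma}

Parallel edges are harmless here, since replacing each family of them by a single edge changes resistances by a factor of at most $d$. We use the lemma to count the vertices near which Lemma \ref{lem:dirichlet} gains little.

\begin{lemma}\label{lem:count}
Let $G$ be planar with degrees at most $d$, and put $C_2=8/c_*$. Let $f\colon V\to[0,1]$ vanish on a nonempty set $T$. Then for $\rho>0$ the set $S=\{x:f(x)=1,\ R(x,T)\le\rho\}$ satisfies
\[
|S|\le\max\bigl\{e^{C_2\rho},\,(4\rho\,\En(f))^{C_2}\bigr\}.
\]
\end{lemma}

\begin{proof}
Suppose $|S|>e^{C_2\rho}$, and take $S'$ from Lemma \ref{lem:JS}. It has at least two points, and their mutual resistances are at least $8\rho$. For $x\in S'$, let $g_x$ be the function which equals $\one_{\{x\}}$ on $S'$ and is harmonic elsewhere. Then $g_x\ge0$ and $\sum_{x\in S'}g_x=1$.

Let $\bar c_{xy}$ be the conductances of the network obtained by reducing $G$ to $S'$. The reduction preserves the resistances between points of $S'$, and $\En(g_x)=\sum_{y\ne x}\bar c_{xy}$. Foster's theorem \cite{Foster49} for the reduced network states that
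\[
\sum_{\{x,y\}\subset S'}\bar c_{xy}R(x,y)=|S'|-1 .
\]
It follows that $\sum_x\En(g_x)\le|S'|/(4\rho)$.

The function $fg_x$ equals $1$ at $x$ and vanishes on $T$, so its energy is at least $1/\rho$. By the product rule, with $f\le1$ and $\sum_xg_x^2\le1$,
\[
\frac{|S'|}\rho\le\sum_{x\in S'}\En(fg_x)\le2\sum_{x\in S'}\En(g_x)+2\En(f)\le\frac{|S'|}{2\rho}+2\En(f).
\]
Thus $|S|^{c_*}\le|S'|\le4\rho\,\En(f)$, which implies the claim.
\end{proof}

\begin{lemma}\label{lem:barrier}
There are $\kappa_1,\delta_1\in(0,1)$, depending only on $a$ and $d$, with the following property. Let $G$ be planar with degrees at most $d$, and let $0<\delta\le\delta_1$. Suppose that $\chi\colon V\to[0,1]$ equals $0$ on $A$ and $1$ on $B$, and that $\|\nabla\chi\|_\infty\le\delta$ and $\En(\chi)\le\delta^{-\kappa_1}$. Then $\E K(A,B)\le2^{-8}$.
\end{lemma}

\begin{proof}
Assume $\delta\le1/12$, and set
\[
\kappa_1=\frac{c_1\wedge1}{2C_2},\quad\rho=\frac{\log(1/\delta)}{C_2},\quad\tilde\chi=\clip{3\chi-1},\quad f=\clip{4\,(\chi\wedge(1-\chi))}.
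\]
The function $f$ vanishes on $T=A\cup B$, and $\En(f)\le16\delta^{-\kappa_1}$. If $\nabla\tilde\chi(e)\ne0$, then $\chi\in[1/4,3/4]$ at both ends of $e$, so $f=1$ there. In particular, Lemma \ref{lem:dirichlet} applies to $\tilde\chi$.

Let $S$ be the set in Lemma \ref{lem:count}. For small $\delta$,
\[
|S|\le\max\{\delta^{-1},(64\rho)^{C_2}\delta^{-1/2}\}=\delta^{-1}.
\]
At most $d/\delta$ edges meet $S$, and $|\nabla\tilde\chi|^2\le9\delta^2$ on each of them. Any other edge $e$ with $\nabla\tilde\chi(e)\ne0$ satisfies $R(e,T)\ge\rho-1$, because contracting one edge lowers a resistance by at most one. Lemma \ref{lem:dirichlet} now gives
\[
\E K(A,B)\le9C_1\bigl(d\,\delta+e^{c_1}\delta^{c_1/C_2-\kappa_1}\bigr),
\]
and the right-hand side tends to zero with $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twopoint}]
Put
\[
\kappa=\kappa_1/8,\qquad m=\lceil\delta^{-\kappa}\rceil,\qquad L=\frac1{m\delta}-1,\qquad f=\chi/\delta .
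\]
Then $\|\nabla f\|_\infty\le1$, $f(o)=0$ and $f(x)=m(L+1)$. For small $\delta$ we have $L\ge1/(2m\delta)$. The functions $\chi_j=\clip{(f-j(L+1))/L}$, $0\le j<m$, then satisfy
\[
\|\nabla\chi_j\|_\infty\le2m\delta\le\delta^{1/2},\qquad\En(\chi_j)\le4m^2\delta^{-\kappa}\le16\,\delta^{-3\kappa}\le\delta^{-\kappa_1/2}.
\]
Lemma \ref{lem:barrier}, with $\delta^{1/2}$ in place of $\delta$, verifies the hypothesis of Lemma \ref{lem:series}. Hence $\E K(o,x)^{1/4}\le2^{-m}$.
\end{proof}

\appendix

\section{The computation on two vertices}

\begin{lemma}\label{lem:two}
Consider two vertices joined by a weight $w>0$. Let $\eta\in[0,\infty)^2$ with $\sigma=\eta_1+\eta_2>0$. Let $\beta$ have law $\nu^{w,\eta}$, and put $\Gamma=H^{-1}$ and $v=(\eta_2,-\eta_1)^{\top}$. Then
\begin{equation}\label{eq:meanGamma}
\E\Gamma=\sigma^{-1}\one\one^{\top}+\lambda_\eta(w)\,vv^{\top},
\end{equation}
where $\lambda_\eta$ is smooth, convex and decreasing on $(0,\infty)$. Moreover,
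\begin{equation}\label{eq:detbound}
(\E\det\Gamma)^2\le2(\sigma\wedge1)\Bigl(1+\frac3{4w}\Bigr)^2\bigl(-\lambda_\eta'(w)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The map $\beta\mapsto\psi=\Gamma\eta$ is a bijection from $\{H>0\}$ onto $(0,\infty)^2$. Its inverse is given by $2\beta_1=(\eta_1+w\psi_2)/\psi_1$ and $2\beta_2=(\eta_2+w\psi_1)/\psi_2$, and the Jacobian of $\psi\mapsto2\beta$ is $\det H/(\psi_1\psi_2)$. Put
\[
S=\langle\eta,\psi\rangle,\qquad r=\sqrt{\psi_1/\psi_2},\qquad Z=r-r^{-1},\qquad\Lambda=w+\eta_1\eta_2/S,
\]
and $\ell(r)=\eta_1r+\eta_2/r=S/\sqrt{\psi_1\psi_2}$. Direct calculation gives
\begin{gather*}
\ell(r)+\ell(1/r)=\sigma(r+1/r),\qquad\ell(r)\ell(1/r)=\sigma^2+\eta_1\eta_2Z^2,\\
\det H=\frac{S\Lambda}{\psi_1\psi_2},\qquad\langle\one,H\one\rangle+\langle\eta,\Gamma\eta\rangle-2\sigma=\frac{(S-\sigma)^2}S+\Lambda Z^2,\\
\frac{d\psi_1\,d\psi_2}{\psi_1\psi_2}=\frac{2\,dS\,dZ}{S\,(r+1/r)}.
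\end{gather*}
By \eqref{eq:nu}, the pair $(S,Z)$ therefore has density
\[
\frac{\sigma}{\sqrt{2\pi S^3}}\,e^{-(S-\sigma)^2/(2S)}\cdot\sqrt{\frac\Lambda{2\pi}}\,e^{-\Lambda Z^2/2}\cdot\frac{2\ell(r)}{\sigma(r+1/r)} .
\]
The reflection $Z\mapsto-Z$ corresponds to $r\mapsto1/r$, so the even part of the last factor is $1$. Thus $S$ is inverse Gaussian, its law does not depend on $w$, and
\begin{equation}\label{eq:Smoments}
\E S=\sigma,\qquad\E S^2=\sigma^2+\sigma .
\end{equation}
Since $\psi_1-\psi_2=SZ/\ell(r)$, the same reflection shows that $\E[\psi_1-\psi_2]=0$.

Let $\Ga$ be a standard Gaussian variable independent of $S$, and put $\Theta=\Lambda+\eta_1\eta_2\Ga^2/\sigma^2$. We have $\psi_1\psi_2=S^2/\ell(r)^2$. Taking even parts once more, we find that for every even function $F\ge0$,
\begin{equation}\label{eq:even}
\E[F(Z)\psi_1\psi_2\mid S]=\frac{S^2\Lambda}{\sigma^2}\,\E\Bigl[\frac{F(\Ga/\sqrt\Lambda)}{\Theta}\Bigm|S\Bigr].
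\end{equation}

The symmetric matrix $\Gamma-\psi\psi^{\top}/S$ annihilates $\eta$, so it is a multiple of $vv^{\top}$. Comparing determinants identifies the multiple, and we obtain
\[
\Gamma=\frac{\psi\psi^{\top}}S+\frac{\det\Gamma}S\,vv^{\top},\qquad\psi=\frac S\sigma\one+\frac{\psi_1-\psi_2}\sigma\,v,\qquad\det\Gamma=\frac{\psi_1\psi_2}{S\Lambda}.
\]
Take expectations, using $(\psi_1-\psi_2)^2=Z^2\psi_1\psi_2$ and \eqref{eq:even}. This gives \eqref{eq:meanGamma} and
\[
\lambda_\eta(w)=\frac1{\sigma^4}\,\E\Bigl[\frac{\sigma^2+S\Ga^2}\Theta\Bigr],\qquad\E\det\Gamma=\frac1{\sigma^2}\,\E\Bigl[\frac S\Theta\Bigr].
\]
The variable $\Theta-w$ is nonnegative and does not involve $w$. Hence $\lambda_\eta$ is smooth, convex and decreasing, with
\[
-\lambda_\eta'(w)=\sigma^{-4}\,\E[(\sigma^2+S\Ga^2)/\Theta^2].
\]

Now $\Lambda\le\Theta\le\Lambda(1+\Ga^2/(4w))$. By Jensen's inequality, with $\E\Ga^2=1$ and $\E\Ga^4=3$, both $\E[(1+\Ga^2/(4w))^{-2}]$ and $\E[\Ga^2(1+\Ga^2/(4w))^{-2}]$ are at least $(1+3/(4w))^{-2}$. So
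\[
-\lambda_\eta'(w)\ge\frac1{\sigma^4}\Bigl(1+\frac3{4w}\Bigr)^{-2}\E\Bigl[\frac{\sigma^2+S}{\Lambda^2}\Bigr].
\]
On the other hand, the Cauchy--Schwarz inequality gives
\[
(\E\det\Gamma)^2\le\frac1{\sigma^4}\Bigl(\E\frac S\Lambda\Bigr)^2\le\frac1{\sigma^4}\,\E\Bigl[\frac{\sigma^2+S}{\Lambda^2}\Bigr]\,\E\Bigl[\frac{S^2}{\sigma^2+S}\Bigr].
\]
By \eqref{eq:Smoments}, the last expectation is at most $\min\{\sigma,1+1/\sigma\}\le2(\sigma\wedge1)$. This proves \eqref{eq:detbound}.
\end{proof}

\end{document}
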